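\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\ket}[1]{|#1\rangle}
\newcommand*{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sequential weak measurement at low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of $n$ measurements on a pre- and post-selected system is
described by sequential weak values of all orders up to $n$. Here we show
that the orders up to about $\sqrt n$ already fix the result, whatever the
dimension of the system and the strength of the coupling. For non-negative
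pointer wavefunctions, the weak values of order below $K$ determine the joint
state of the pointers up to a squared error $4e^{-K^2/(2n+1)}$, and an
explicit formula gives the pointer probabilities. The exponent is optimal,
and for the amplitude of a single history we find the exact limiting error.
As an application, we show that the counterfactuality of a computation can be
certified to any fixed accuracy at order $O(\sqrt n)$, and we determine how
small a trace a computer that does run can leave on weakly coupled pointers.
\end{abstract}

\maketitle

\section{Introduction}

A measurement that barely touches a quantum system can still say a great deal
about it. Aharonov, Albert and Vaidman \cite{AAV} found that a pointer coupled
weakly to an observable $A$, on a system prepared in $\ket{\psi_i}$ and later
found in $\ket{\psi_f}$, responds to the weak value
$\bra{\psi_f}A\ket{\psi_i}/\braket{\psi_f}{\psi_i}$. Mitchison, Jozsa and
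Popescu \cite{MJP} extended this to observables $A_1,\ldots,A_n$ measured one
after another. Let us absorb the unitary evolution into the observables and
into $\ket{\psi_f}$. For a subset $S=\{j_1<\cdots<j_k\}$ of
$[n]=\{1,\ldots,n\}$, and any operators $X_j$, write
$X_S=X_{j_k}\cdots X_{j_1}$, with $X_\emptyset=I$. The correlations of weakly
coupled pointers are then governed by the {\em sequential weak values}
\begin{equation}\label{swv}
(A_S)_w=\frac{\bra{\psi_f}A_S\ket{\psi_i}}{F},\qquad
F=\braket{\psi_f}{\psi_i}.
\end{equation}
We call $|S|$ the {\em order}. We assume $F\ne0$, and choose the phase of
$\ket{\psi_f}$ so that $F>0$.

Sequential weak values have been measured \cite{Piacentini}, and those of
order $n$ give the amplitudes of individual histories \cite{MJP,GC}. They also
characterise counterfactual computation. The theorem of \cite{MJP} says that,
with $n$ insertions of a computer, all histories in which it runs have zero
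amplitude exactly when the weak values of the projector ``computer on'' vanish
at every order up to $n$. This is a demanding test, since a weak value of
order $k$ appears only at the $k$-th power of the coupling. Moreover, the low
orders can be made to vanish by design \cite{AV19,Vaidman19}.

In this paper we ask how much can be hidden in the high orders. The answer is
controlled by the number
\begin{equation}\label{rho}
\rho_K=\frac{n!}{\sqrt{(n-K)!\,(n+K)!}}\ \le\ e^{-K^2/(2n+1)}.
\end{equation}
We show that the weak values of order below $K$ predict the probabilities of
sequences of outcomes to within $\rho_K$, and the whole vector of history
amplitudes to within squared error $4\rho_K$, at any coupling strength
(Theorem \ref{main}). Thus order $\sqrt{2n\ln(1/\epsilon)}$ is essentially
enough for accuracy $\epsilon$. We also show that it is needed, including the
constant $2$ (Theorem \ref{optimal}). This leads to a quantitative form of the
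theorem of \cite{MJP} in which order $n$ is replaced by order $\sqrt n$
(Theorems \ref{cf} and \ref{trace}).

\section{A hidden random walk}\label{walk}

An optical circuit shows where the square root comes from. A photon travels
along one of a row of paths, labelled by the integers. For $j=1,\ldots,n$, let
$Z_j$ exchange the paths $x$ and $x+1$ for every $x\equiv j-1 \pmod 2$, and let
$\cN_j=(I-Z_j)/2$. A layer of balanced beam-splitters acting on these pairs
sends the range of $\cN_j$ to one output of each pair, and a second layer
undoes the first. Between the layers we can ask whether the photon is in one
of those outputs, without asking which.

If nothing is measured, the photon stays on its path. A strong measurement of
$\cN_j$ whose result is ignored has the same effect as applying $Z_j$ with
probability $1/2$. Measuring all the $\cN_j$ therefore turns the circuit into
a Galton board, which spreads the photon over about $\sqrt n$ paths. Yet a
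product of fewer than $K$ of the $\cN_j$ cannot move the photon by $K$ paths.
If $K$ is of order $\sqrt n$, the photon often reaches a place about which the
weak values of order below $K$ say nothing.

To make this precise we introduce some notation that applies to any projectors
$\cN_j$, with $Z_j=I-2\cN_j$. Let $\alpha(T)$ be the amplitude of the history
that has $\cN_j$ at the times $j\in T$ and $I-\cN_j$ at the others. Then
\begin{equation}\label{beta}
\beta(S):=\bra{\psi_f}Z_S\ket{\psi_i}=\sum_T(-1)^{|S\cap T|}\alpha(T).
\end{equation}
Let $\E$ and $\Var$ refer to a uniformly random $S\subseteq[n]$. Under strong
measurement, the post-selection succeeds with probability
$\sum_T|\alpha(T)|^2=\E|\beta|^2$. Since $\alpha(\emptyset)=\E\beta$, the
probability that it succeeds {\em and} some $\cN_j$ gives the result $1$ is
\begin{equation}\label{V}
V=\sum_{T\neq\emptyset}|\alpha(T)|^2=\Var\beta .
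\end{equation}

Returning to the circuit, suppose $1\le K\le n-4\sqrt n$. Put
$M=\lceil\sqrt n\,\rceil$ and
\begin{equation}\label{uv}
\ket{u}=\frac1{\sqrt M}\sum_{a=0}^{M-1}\ket{-2a},\qquad
\ket{v}=\frac1{\sqrt M}\sum_{a=0}^{M-1}\ket{K+2a},\qquad
h(S)=\bra{v}Z_S\ket{u}.
\end{equation}
Then $h(S)=0$ for $|S|<K$. We take the direct sum of two copies of the circuit
and a two-dimensional space on which $Z_j=\mathrm{diag}(1,-1)$, with $\ket{*}$
its $+1$ eigenvector, and we choose
\begin{equation}
\ket{\psi_i}=\tfrac1{\sqrt3}\big(\ket{u}\oplus\ket{0}\oplus\ket{*}\big),
\qquad
\ket{\psi_f}=\tfrac1{\sqrt3}\big(\ket{v}\oplus(-\ket{n})\oplus\ket{*}\big).
\end{equation}
Only $Z_{[n]}$ takes path $0$ to path $n$, so
\begin{equation}\label{board}
\beta(S)=\tfrac13\big(1+h(S)-\delta_{S,[n]}\big).
\end{equation}
We call this experiment {\em the board}. It has $F=1/3$. Because
$\cN_S=2^{-|S|}\sum_{R\subseteq S}(-1)^{|R|}Z_R$, all the weak values
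$(\cN_S)_w$ with $1\le|S|<K$ vanish. Nevertheless, Appendix \ref{app:board}
shows that
\begin{equation}\label{boardbounds}
V\ge\frac{\eta}{18},\qquad \E|\beta|^2\ge\frac{1+\eta}{9},\qquad
\beta([n])=0,\qquad\mbox{where}\quad
\eta=\frac19\exp\Big[-nJ\Big(\frac{K+4\sqrt n}{n}\Big)\Big].
\end{equation}
Here
\begin{equation}
J(y)=\tfrac12\big[(1+y)\ln(1+y)+(1-y)\ln(1-y)\big]=\tfrac12y^2+O(y^4)
\end{equation}
is the large deviation rate of a simple random walk.

One might expect interference to allow far better hiding than this classical
walk achieves. We shall see that, as far as the exponent goes, it does not.

\section{Long products from short ones}\label{products}

The tool we need is a form of inclusion--exclusion for operators that do not
commute. The method is to let a polynomial act on the number of factors of one
kind in an ordered product. It goes back to Linial and Nisan \cite{LN} for
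classical events, and is used for non-commuting operators in \cite{FQSP}. We
need it with the best possible error.

Let $E_1,\ldots,E_n$ be Hermitian operators with spectra in $[0,1]$, and let
$\Av_k$ denote the average over all $S\subseteq[n]$ with $|S|=k$. Consider
\begin{equation}
G(t)=(I-E_n+tE_n)\cdots(I-E_1+tE_1)=\sum_{l=0}^nG_lt^l .
\end{equation}
The top coefficient is $G_n=E_n\cdots E_1$. Expanding in powers of $t-1$ gives
$\sum_l\binom lkG_l=\binom nk\Av_kE_S$. So, for any polynomial of degree below
$K$, written as $Q(l)=\sum_{k<K}c_k\binom lk/\binom nk$, we have
\begin{equation}\label{diff}
E_n\cdots E_1-\sum_{k<K}c_k\Av_kE_S=\sum_{l=0}^n\big(\delta_{ln}-Q(l)\big)G_l .
\end{equation}
When $|t|=1$, each factor of $G(t)$ is a normal operator with spectrum in the
unit disc. Hence $|\bra{y}G(t)\ket{z}|\le1$ for unit vectors $y,z$, and
Parseval's identity gives $\sum_l|\bra{y}G_l\ket{z}|^2\le1$. By the
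Cauchy--Schwarz inequality, the norm of (\ref{diff}) is at most
$[\sum_l(\delta_{ln}-Q(l))^2]^{1/2}$.

Minimising this over $Q$ is a least squares problem, which we solve in
Appendix \ref{app:coeff}. The minimum is $\rho_K$, where we set
$\rho_{n+1}=0$, and it is attained for
\begin{equation}\label{ck}
c_k=\sum_{j=k}^{K-1}(-1)^{j+k}\,(\rho_j^2-\rho_{j+1}^2)\binom jk\binom{j+k}k .
\end{equation}
This gives:

\begin{lemma}\label{lemma}
For $1\le K\le n+1$ and any operators $0\le E_j\le I$ on a Hilbert space,
\begin{equation}
\Big\|E_n\cdots E_1-\sum_{k<K}c_k\Av_kE_S\Big\|\le\rho_K .
\end{equation}
The coefficients depend only on $n$ and $K$, and $\sum_k|c_k|\le6^K$.
\end{lemma}

\section{Pointers at any coupling strength}\label{pointers}

Let each $A_j$ have finitely many eigenvalues $a$, with spectral projectors
$P_j^a$. The dimension of the system is arbitrary. A history is a sequence
${\bf a}=(a_1,\ldots,a_n)$, and its amplitude is
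$\alpha({\bf a})=\bra{\psi_f}P_n^{a_n}\cdots P_1^{a_1}\ket{\psi_i}$. By the
{\em data below order $K$} we mean $F$ together with the weak values
$(P_S^{\bf a})_w$ for $|S|<K$, where $P_S^{\bf a}$ is the ordered product of
the $P_j^{a_j}$ with $j\in S$. Each of these can be found by weakly coupling
fewer than $K$ pointers \cite{MJP}.

Taking $E_j=P_j^{a_j}$ in the lemma shows at once that
\begin{equation}\label{single}
\Big|\alpha({\bf a})-F\sum_{k<K}c_k\Av_k(P_S^{\bf a})_w\Big|\le\rho_K .
\end{equation}
This is not yet enough. There are exponentially many histories, most of them
with tiny amplitudes, and an error $\rho_K$ in each could ruin any sum over
them. We get round this by applying the lemma to the measurements themselves,
regarded as maps on operators.

We couple the $j$-th pointer by $e^{-ig_jp_jA_j}$, with no restriction on the
size of $g_j$. If $\phi$ is the normalised initial wavefunction of each
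pointer, post-selection leaves the pointers in the unnormalised state
\begin{equation}\label{Psi}
\Psi(q_1,\ldots,q_n)=\sum_{\bf a}\alpha({\bf a})\prod_{j=1}^n\phi(q_j-g_ja_j).
\end{equation}
We need one condition.

\medskip\noindent
{\bf Assumption P}: {\em The wavefunction $\phi$ is real and non-negative.}
\medskip

\noindent This covers Gaussian pointers of any width. It also covers ideal
strong measurements, for which $\phi$ is so narrow that its translates do not
overlap.

Choose functions $0\le f_j\le1$, for instance the indicators of ranges of
pointer readings, and put
\begin{equation}
C_j(a,b)=\int f_j(q)\phi(q-g_ja)\phi(q-g_jb)\,dq,\qquad
\cC_j(X)=\sum_{a,b}C_j(a,b)\,P_j^aXP_j^b .
\end{equation}
For each $S$ define
\begin{equation}\label{PiS}
\Pi_S=\bra{\psi_f}\,\cC_S\big(\ketbra{\psi_i}\big)\ket{\psi_f}
=F^2\sum_{{\bf a},{\bf b}}(P_S^{\bf a})_w\,\overline{(P_S^{\bf b})}_w
\prod_{j\in S}C_j(a_j,b_j),
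\end{equation}
where the sum is over eigenvalues at the times in $S$ only. Thus $\Pi_S$
involves only weak values of order $|S|$. The quantity we want is
\begin{equation}\label{Pin}
\Pi_{[n]}=\int f_1(q_1)\cdots f_n(q_n)\,|\Psi|^2\,dq .
\end{equation}
For indicators, this is the probability that all $n$ pointers land in their
ranges and the post-selection succeeds.

Now give operators the Hilbert--Schmidt inner product
$\mathrm{Tr}\,X^\dagger Y$. For fixed $j$, the maps $X\mapsto P_j^aXP_j^b$ are
mutually orthogonal projectors that sum to the identity. Assumption P and the
Cauchy--Schwarz inequality give $0\le C_j(a,b)\le1$. So $\cC_j$ is a Hermitian
operator with spectrum in $[0,1]$, and the lemma applies with $E_j=\cC_j$.
Furthermore, $\Pi_S$ is the matrix element of $\cC_S$ between
$\ketbra{\psi_f}$ and $\ketbra{\psi_i}$, which are {\em unit} vectors for this
inner product. Hence $\sum_{k<K}c_k\Av_k\Pi_S$ is within $\rho_K$ of
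$\Pi_{[n]}$, and no factor involving the dimension or the number of histories
appears.

The same argument controls the whole state $\Psi$. Suppose a second
experiment, marked by primes, has the same pointers and the same data below
order $K$. On the direct sum of the two systems, consider the observables
$A_j\oplus A_j'$ and the vectors
\[
\ket{u}=\ket{\psi_i}\oplus\ket{\psi_i'},\qquad
\ket{v}=\ket{\psi_f}\oplus(-\ket{\psi_f'}).
\]
The history amplitudes between $u$ and $v$ are $\alpha-\alpha'$. Taking every
$f_j=1$, we get
\begin{equation}
\|\Psi-\Psi'\|^2=\bra{v}\,\cC_{[n]}\big(\ketbra{u}\big)\ket{v}.
\end{equation}
For $|S|<K$, agreement of the data says that $\bra{v}P_S^{\bf a}\ket{u}=0$,
and therefore $\bra{v}\cC_S(\ketbra{u})\ket{v}=0$. Since $\ketbra{u}$ and
$\ketbra{v}$ each have Hilbert--Schmidt norm $2$, the lemma bounds
$\|\Psi-\Psi'\|^2$ by $4\rho_K$. We have now established our main result.

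\begin{theorem}\label{main}
Under Assumption P, for any system, any coupling strengths and $1\le K\le n$:

(a) The pointer probabilities are given in terms of the data below order $K$
by
\begin{equation}\label{formula}
\Big|\Pi_{[n]}-\sum_{k<K}c_k\Av_k\Pi_S\Big|\le\rho_K .
\end{equation}

(b) Two experiments with the same data below order $K$ satisfy
$\|\Psi-\Psi'\|^2\le4\rho_K$. In particular, taking strong measurements,
\begin{equation}\label{l2}
\sum_{\bf a}|\alpha({\bf a})-\alpha'({\bf a})|^2\le4\rho_K .
\end{equation}
\end{theorem}

Part (b) covers every later measurement of the pointers, including joint ones:
the probabilities of its outcomes together with $\psi_f$ differ in sum by at
most $\|\Psi-\Psi'\|(\|\Psi\|+\|\Psi'\|)\le4\sqrt{\rho_K}$. Part (a) tolerates
imperfect data, since an error $\delta$ in each $\Av_k\Pi_S$ changes the
prediction by at most $6^K\delta$. These are absolute errors. To predict
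probabilities conditional on $\psi_f$, the target accuracy must be scaled by
the post-selection probability, which enters $K$ only through its logarithm.

\section{Why lower orders are not enough}\label{lower}

Let $\Delta(n,K)$ be the supremum of the left side of (\ref{l2}) over pairs of
experiments with the same data below order $K$. We compare the board with an
{\em idle} experiment, in which every $\cN_j$ is zero and $F=1/3$. The two
have the same data below order $K$. By (\ref{boardbounds}) and
(\ref{l2}),
\begin{equation}
\frac1{162}\exp\Big[-nJ\Big(\frac{K+4\sqrt n}{n}\Big)\Big]
\le\Delta(n,K)\le4\rho_K .
\end{equation}
Their post-selection probabilities under strong measurement differ by at least
$\eta/9$. So any rule for predicting $\Pi_{[n]}$ from the data, linear or not,
errs by at least $\eta/18$ on one of them.

When $K/\sqrt n\to\infty$, the upper and lower bounds have the same exponent.
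Indeed, adding $4\sqrt n$ to $K$ then changes $J$ by a factor $1+o(1)$. Also
$\ln(1/\rho_K)\ge(1-o(1))nJ(K/n)$: for $K\le n^{2/3}$ this follows from
(\ref{rho}), and for larger $K$ from the bound
$\rho_K\le(4n)^{1/4}e^{-nJ(K/n)}$ of Appendix \ref{app:coeff}.

There remains the critical range $K/\sqrt n\to\kappa<\infty$. Here the board
is wasteful, because its wave packets are as wide as the distance between
them. It is better to drag a narrow packet along by the Zeno effect
\cite{AharonovVardi}. In Appendix \ref{app:drag} we construct projectors $E_j$
and unit vectors $u,v$ such that
\begin{equation}\label{drag}
\bra{v}E_S\ket{u}=0\quad(|S|<K),\qquad
B:=\bra{v}E_n\cdots E_1\ket{u}\ge e^{-\kappa^2/2}-o(1).
\end{equation}
Add a state $\ket{*}$ fixed by every $E_j$, and for small $\delta>0$ take
\[
\ket{\psi_i}=\sqrt{1-\delta}\,\ket{u}+\sqrt\delta\,\ket{*},\qquad
\ket{\psi_f^\pm}=\pm\sqrt{1-\delta}\,\ket{v}+\sqrt\delta\,\ket{*}.
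\]
With the $E_j$ as observables, these two experiments have $F=\delta$ and the
same data below order $K$. But the history $(1,\ldots,1)$ has amplitudes
$\delta\pm(1-\delta)B$. Letting $\delta\to0$, we see that no rule can
guarantee an error below $B$ for this amplitude. On the other hand,
(\ref{single}) guarantees $\rho_K\le e^{-\kappa^2/2}+o(1)$. To summarise:

\begin{theorem}\label{optimal}
Let $n\to\infty$.

(a) If $K/\sqrt n\to\infty$ and $K\le n-4\sqrt n$, then
$\Delta(n,K)=\exp[-(1+o(1))\,nJ(K/n)]$. The least worst-case error with which
$\Pi_{[n]}$ can be predicted from the data below order $K$ has the same
asymptotic form.

(b) If $K/\sqrt n\to\kappa\in[0,\infty)$, the least worst-case error with which
the amplitude of a given history can be predicted from these data tends to
exactly $e^{-\kappa^2/2}$.
\end{theorem}

Thus the order needed for accuracy $\epsilon$ in (\ref{formula}) or (\ref{l2})
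is $(1+o(1))\sqrt{2n\ln(1/\epsilon)}$ when $1\ll\ln(1/\epsilon)\ll n$. For a
single amplitude the same formula holds for every fixed $0<\epsilon<1$. At
order $o(\sqrt n)$, no prediction of an amplitude is asymptotically better in
the worst case than guessing zero.

\section{Counterfactuality at low order}\label{counter}

In a counterfactual computation \cite{MJ}, a computer with an on/off switch is
inserted at $n$ points of a protocol. Let $\cN_j$ project onto ``on'' at the
$j$-th insertion. An outcome $\ket{\psi_f}$ is counterfactual if it determines
the answer of the computation and every history containing an ``on'' has zero
amplitude. The second condition is $V=0$, with $V$ as in (\ref{V}), so $V$
measures the failure of counterfactuality. The theorem of \cite{MJP} states
that $V=0$ if and only if $(\cN_S)_w=0$ for all non-empty $S$.

As an exact statement this cannot be improved unless the dimension $d$ is
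small. Suppose the lowest order with a non-zero weak value is $k$, and label
the insertions involved $1,\ldots,k$. The $k\times k$ matrix with entries
$\bra{\psi_f}\cN_k\cdots\cN_{b+1}\,\cN_a\cdots\cN_1\ket{\psi_i}$, for
$1\le a,b\le k$, vanishes for $a<b$ and has a non-zero diagonal. It is a
matrix of inner products, so $k\le d$. (This is a familiar kind of rank
argument; compare \cite{BRRY}.) The value $k=d$ does occur. Let $\cN_j$ project
onto $(\ket{j}+\ket{j+1})/\sqrt2$ for $j<d$ and $\cN_d$ onto $\ket{d}$, and
take $\ket{\psi_i}=\ket{1}$ and
$\ket{\psi_f}\propto\sum_j(-1)^{j-1}\ket{j}$. A non-empty product with a
non-zero weak value must begin at $\cN_1$, advance in unit steps and end at
$\cN_d$.

The picture changes once we allow a small $V$. If $(\cN_S)_w=0$ for
$1\le|S|<K$, the protocol has the same data below order $K$ as an idle
experiment with the same $F$. The idle experiment has $\alpha'(T)=0$ for
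$T\ne\emptyset$, so (\ref{l2}) gives $V\le4\rho_K$.

Conversely, the board is itself a computing protocol. Close each row of paths
into a sufficiently large ring of even length. Then each $\cN_j$ has rank half
the dimension, and a unitary step before the $j$-th insertion makes it the
projector of the switch qubit. Prepare the output qubit in
$(\ket{0}-\ket{1})/\sqrt2$. A computer with answer $0$ does nothing, while one
with answer $1$ flips the output when it is on, and so acts as $Z_j$. The
amplitude of $\ket{\psi_f}$ is $\beta(\emptyset)=1/3$ in the first case and
$\beta([n])=0$ in the second. The outcome therefore proves that the answer is
$0$. Hence:

\begin{theorem}\label{cf}
If the weak values $(\cN_S)_w$ vanish for $1\le|S|<K$, then
$V\le4\rho_K\le4e^{-K^2/(2n+1)}$. For every $K\le n-4\sqrt n$ there is a
protocol, with an outcome of probability $1/9$ that determines the answer, for
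which these weak values vanish and
$V\ge\frac1{162}\exp[-nJ((K+4\sqrt n)/n)]$.
\end{theorem}

For example, with $10^4$ insertions, vanishing up to order $407$ already
implies $V<10^{-3}$.

In practice weak values are never known to be exactly zero, so let us consider
what is actually observed. Couple a pointer obeying Assumption P to each
$\cN_j$, and write the overlap of its shifted and unshifted states as
$1-2\nu$. Each coupling disturbs the system as though $Z_j$ were applied with
probability $\nu\le1/2$, so $\lambda=n\nu$ measures the total disturbance. We
stay in the weak regime $0<\lambda\le1$. Let $W$ be the probability that
$\ket{\psi_f}$ is obtained and the pointers are found to have left their
initial joint state. This is the {\em trace} left by the computer. How small
can it be, if $V$ is not small?

Let $\E_\nu$ refer to a set $S$ that contains each $j$ independently with
probability $\nu$, so that $\E_\nu(-1)^{|S\cap T|}=(1-2\nu)^{|T|}$. By
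(\ref{beta}) and (\ref{Psi}), $\|\Psi\|^2=\E_\nu|\beta|^2$, and the overlap of
$\Psi$ with the initial pointer state is $m=\E_\nu\beta$. Therefore
\begin{equation}\label{W}
W=\E_\nu|\beta-m|^2=\sum_{l=0}^n\binom nl\nu^l(1-\nu)^{n-l}\mu_l,\qquad
\mu_l=\Av_l|\beta(S)-m|^2 .
\end{equation}
We have $(1-\nu)^n\ge4^{-\lambda}\ge1/4$, and
$\binom nl\nu^l\ge(\lambda/K)^K$ for $l<K\le n+1$, because
$\binom nl\ge(n/l)^l$. So $\mu_l\le4(K/\lambda)^KW$ for $l<K$.

Add one dimension on which every $Z_j$ is $1$, and put
$\ket{u}=\ket{\psi_i}\oplus1$ and $\ket{v}=\ket{\psi_f}\oplus(-\overline m)$.
Both have squared norm at most $2$, and $\bra{v}Z_R\ket{u}=\beta(R)-m$. The
maps $\cD_j(X)=(X+Z_jXZ_j)/2$ are Hilbert--Schmidt projectors, and
\begin{equation}
\bra{v}\,\cD_S\big(\ketbra{u}\big)\ket{v}
=2^{-|S|}\sum_{R\subseteq S}|\beta(R)-m|^2 .
\end{equation}
For $S=[n]$ this is at least $\Var\beta=V$. Its average over $|S|=k$ is a
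weighted mean of $\mu_0,\ldots,\mu_k$. The lemma with $E_j=\cD_j$ now gives
\begin{equation}
V\le4\rho_K+4\,(6K/\lambda)^K\,W\qquad(1\le K\le n+1).
\end{equation}
For $V>0$, the choice $K_V=\lceil\sqrt{(2n+1)\ln(8/V)}\,\rceil$ makes the first
term at most $V/2$. If $K_V>n$ we use $K=n+1$ instead, for which the first
term vanishes and the second is no larger. In either case we obtain
(\ref{Wbound}) below.

For the board, $\beta(S)-1/3$ vanishes when $|S|<K$ and is at most $1$ in
modulus. So $W\le\E_\nu|\beta-1/3|^2\le\binom nK\nu^K\le(e\lambda/K)^K$. If
$1\ll\ln(1/\epsilon)\ll n$, then (\ref{boardbounds}) lets us keep
$V\ge\epsilon$ with $K=(1-o(1))\sqrt{2n\ln(1/\epsilon)}$. This matches
(\ref{Wbound}) to leading order in the exponent, and we have:

\begin{theorem}\label{trace}
Every protocol with $V>0$ leaves a trace
\begin{equation}\label{Wbound}
W\ge\frac V8\Big(\frac{\lambda}{6K_V}\Big)^{K_V}.
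\end{equation}
For fixed $0<\lambda\le1$ and $1\ll\ln(1/\epsilon)\ll n$, the infimum of $W$
over protocols with $V\ge\epsilon$ is $\exp[-(1+o(1))K\ln K]$, where
$K=\sqrt{2n\ln(1/\epsilon)}$.
\end{theorem}

For fixed $V$ and $\lambda$, the guaranteed signal is thus
$e^{-O(\sqrt n\ln n)}$. A test that relies on order $n$ has to look for a
signal of size $\nu^n=e^{-\Theta(n\ln n)}$.

\section{Discussion}

Earlier ways of relating sequential weak values to histories use weak values
whose order is the length of the history \cite{MJP,GC}. Likewise, schemes that
remove the effect of back-action at finite coupling, such as \cite{Du},
estimate a correlation from measurements at all the times involved. We have
found that, to a fixed accuracy, correlations among $O(\sqrt n)$ times contain
all the rest. Vaidman \cite{Vaidman19} observed that chaining interferometers
pushes the trace of a photon to any desired order. Theorem \ref{cf} says that,
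once this order is well beyond $\sqrt n$, even strong measurements at every
insertion will almost never find the photon together with the post-selected
outcome.

The classical ancestor of these results is approximate inclusion--exclusion
\cite{LN,KLS,Sherstov}, where the probability of an intersection of $n$ events
is estimated from intersections of fewer than $K$, with error
$e^{-\Theta(K^2/n)}$. Those theorems do not apply directly to history
amplitudes, which are complex and whose moduli can have an exponentially large
sum. Low-degree approximations also exist for ground space projectors
\cite{AAG} and, closest to our lemma, for ordered products of positive
operators \cite[Sec.~5.1]{FQSP}. We do not claim the counting method or the
square-root scale for such products. The use of discrete orthogonal
polynomials to bound a polynomial with a zero of high order is also known
\cite{Krasikov}. What is added here is the control of all histories and all
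coupling strengths at once, the constructions that fix the optimal exponent
and constant, and the consequences for counterfactuality.

Both of our hypotheses matter. Without Assumption P, a pointer with momentum
concentrated near $\pm\pi/g$ applies $Z_j$ almost exactly at each step. The
post-selection probability is then close to $0$ for the board and equal to
$1/9$ for the idle experiment, even when $K$ is nearly $n$. The purity of the
pre- and post-selection is also essential. For an initial state $\varrho$ and
a final projector $Y$, put $\Pi_S=\mathrm{Tr}[Y\cC_S(\varrho)]$. The same proof
gives (\ref{formula}) with error
$\rho_K(\mathrm{Tr}\varrho^2\,\mathrm{Tr}Y)^{1/2}$, and some such factor is
needed. Take $n$ qubits in the state $\ket{+}$, measure $\sigma_z$ on the
$j$-th qubit at time $j$, and post-select on at least $n/4$ of them being in
$\ket{-}$. This is impossible if fewer than $n/4$ measurements are made, and
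almost certain if all are made.

Finally, one gap remains in the critical range $K\sim\kappa\sqrt n$. For a
single amplitude we know the limiting error exactly. For the whole vector of
amplitudes, Section \ref{lower} places $\Delta$ asymptotically between
$4e^{-\kappa^2}$ and $4e^{-\kappa^2/2}$, and shows that the upper exponent is
the correct one for large $\kappa$. We have not found the exact function of
$\kappa$.

\appendix

\section{Calculation of the coefficients}\label{app:coeff}

We use the discrete Chebyshev polynomials, that is, the Hahn polynomials with
both parameters zero \cite[Sec.~9.5]{KLSw}:
\[
Q_j(l)=\sum_{k=0}^j(-1)^k\binom jk\binom{j+k}k\binom lk\Big/\binom nk,
\qquad 0\le j\le n .
\]
They are orthogonal on $l=0,\ldots,n$ with equal weights, and satisfy
\[
Q_j(n)=(-1)^j,\qquad
\sum_{l=0}^nQ_j(l)^2=\frac{(n+j+1)!\,(n-j)!}{(2j+1)\,n!^2}=:\frac1{\gamma_j}.
\]
From the definition of $\rho_j$, we have
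$\rho_{j+1}^2/\rho_j^2=(n-j)/(n+j+1)$, and hence
$\gamma_j=\rho_j^2-\rho_{j+1}^2$. The orthogonal projection of $\delta_{ln}$
onto polynomials of degree below $K$ is $Q=\sum_{j<K}(-1)^j\gamma_jQ_j$, which
has the coefficients (\ref{ck}). Its squared distance from $\delta_{ln}$ is
$1-\sum_{j<K}\gamma_j=\rho_K^2$, as claimed. Since $\sum_j\gamma_j\le1$ and
$\sum_k\binom jk\binom{j+k}k\le\sum_k\binom jk2^{j+k}=6^j$, we also get
$\sum_k|c_k|\le6^K$.

To estimate $\rho_K$, put $y_j=(2j-1)/(2n+1)$. Then
\[
\rho_K^2=\prod_{j=1}^K\frac{1-y_j}{1+y_j}
\le\exp\Big(-2\sum_{j=1}^Ky_j\Big)=e^{-2K^2/(2n+1)},
\]
which is (\ref{rho}). We also use the standard bounds \cite[Ch.~10]{MS}
\begin{equation}\label{binom}
\frac{e^{-NJ(|2r/N-1|)}}{\sqrt{2N}}\le2^{-N}\binom Nr\le e^{-NJ(|2r/N-1|)} .
\end{equation}
Applied to $\rho_K^2=\binom{2n}{n+K}/\binom{2n}{n}$, they give
$\rho_K\le(4n)^{1/4}e^{-nJ(K/n)}$.

\section{Estimates for the board}\label{app:board}

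Define $D=D(S)$ by $Z_S\ket{0}=\ket{D}$. The $Z_j$ commute with translation by
two paths, so $Z_S\ket{x}=\ket{x+D}$ for all even $x$. Therefore $Mh(S)$ is
the number of pairs $0\le a,a'<M$ with $a+a'=(D-K)/2$. In particular $h\ge0$,
and $h=(b+1)/M$ when $D=K+2b$ with $0\le b<M$. Since $D([n])=n>K+4(M-1)$, we
have $h([n])=0$, and so $\beta([n])=0$.

Let $S$ be uniformly random. After step $j$ the photon is equally likely to be
on either path of its current pair, independently of the earlier steps. Its
next pair lies one unit to the left or right accordingly. The left end of its
final pair is thus a simple random walk of $n-1$ steps, and $D$ is this plus
an independent fair bit. It follows that $\Pr(D\le0)=1/2$ and that, for
$1\le k\le n$,
\[
\Pr(D=k)=2^{-n}\binom{n-1}{r-1}=\frac rn\,2^{-n}\binom nr,\qquad
r=\Big\lceil\frac{n+k}2\Big\rceil .
\]
This is non-increasing in $k$ and at least $2^{-n}$. For $k<n$ it is also at
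least $e^{-nJ((k+1)/n)}/(2\sqrt{2n})$, by (\ref{binom}). Take $k=K+2M-2$, so
that $k+1\le K+4\sqrt n\le n$. Then
\[
\E h^2\ge\sum_{b=0}^{M-1}\Big(\frac{b+1}M\Big)^2\Pr(D=k)
\ge\frac M3\Pr(D=k)\ge\eta,\qquad \E h\ge\Pr(D=k)\ge2^{-n}.
\]
From (\ref{board}), $9\,\E\beta^2=1+2\E h+\E h^2-2^{-n}\ge1+\eta$. Finally,
$X=h-\delta_{S,[n]}$ vanishes when $D\le0$, so $(\E X)^2\le\frac12\E X^2$ by
the Cauchy--Schwarz inequality. Since $X^2\ge h^2$, we get
$9V=\Var X\ge\eta/2$. This proves (\ref{boardbounds}).

\section{Dragging a narrow packet}\label{app:drag}

We prove (\ref{drag}), using the same paths and pairs as in Section
\ref{walk}. Put $\ell=n^{1/8}$, $L=\lceil n^{1/4}\rceil$ and $s=(K+2L)/n$. Then
$s\to0$ and $ns^2\to\kappa^2$. Let $\omega(z)=e^{-|z|/\ell}/(2\ell)$. For
$0\le j\le n$, divide the real line at the points
\[
b_j(x)=\begin{cases}x-sj,& x\equiv j-1\pmod2,\\
x-s(j+1),& x\equiv j\pmod2,\end{cases}
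\]
and define a unit vector with positive entries by
\[
\xi_j(x)=\Big(\int_{b_j(x)}^{b_j(x+1)}\omega(z)\,dz\Big)^{1/2}.
\]
Let $E_j$ project onto the span of the restrictions of $\xi_j$ to the pairs of
step $j$. Its matrix entries are non-negative, and it connects only paths in
the same pair.

Consider one such pair $\{x,x+1\}$, where $x\equiv j-1$. For both $\xi_{j-1}$
and $\xi_j$, its two intervals make up $[z-1,z+1]$, with $z=x+1-sj$. The
dividing point is $z+s$ for $\xi_{j-1}$ and $z-s$ for $\xi_j$. The two
restrictions therefore have the same norm, and point in the directions
$(\sqrt\sigma,\sqrt{1-\sigma})$ and $(\sqrt{\sigma'},\sqrt{1-\sigma'})$, where
$\sigma,\sigma'$ are the fractions of the weight to the left of the dividing
points. The density $\omega$ varies by at most a factor $e^{2/\ell}$ over the
interval. Hence $|\sigma-\sigma'|\le se^{2/\ell}$, and $\sigma,\sigma'\to1/2$
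uniformly in $x$ and $j$. The derivative of $\arcsin\sqrt\sigma$ at $1/2$ is
$1$, so the angle between the restrictions is at most some
$\theta=(1+o(1))s$, independent of $x$ and $j$.

It follows that $E_j\xi_{j-1}\ge(\cos\theta)\,\xi_j$, entry by entry. As the
$E_j$ have non-negative entries, these inequalities can be chained, giving
\[
\bra{\xi_n}E_n\cdots E_1\ket{\xi_0}\ge\cos^n\theta=e^{-\kappa^2/2}+o(1).
\]
Let $u$ be the normalised restriction of $\xi_0$ to $x\le L$, and $v$ that of
$\xi_n$ to $x\ge K+L$. We have $b_0(L+1)\ge L$ and $b_n(K+L)\le-L$, so each
discarded part has squared norm at most $e^{-L/\ell}\to0$. The matrix element
therefore changes by $o(1)$. The supports of $u$ and $v$ are $K$ paths apart,
so $\bra{v}E_S\ket{u}=0$ for $|S|<K$, as required.

\begin{thebibliography}{99}

\bibitem{AAV} Y. Aharonov, D. Z. Albert and L. Vaidman, Phys. Rev. Lett.
{\bf 60}, 1351 (1988).

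\bibitem{MJP} G. Mitchison, R. Jozsa and S. Popescu, {\em Sequential weak
measurement}, Phys. Rev. A {\bf 76}, 062105 (2007), arXiv:0706.1508.

\bibitem{Piacentini} F. Piacentini {\em et al.}, Phys. Rev. Lett. {\bf 117},
170402 (2016).

\bibitem{GC} D. Georgiev and E. Cohen, {\em Probing finite coarse-grained
virtual Feynman histories with sequential weak values}, Phys. Rev. A
{\bf 97}, 052102 (2018), arXiv:1709.08479.

\bibitem{AV19} Y. Aharonov and L. Vaidman, Phys. Rev. A {\bf 99}, 010103(R)
(2019).

\bibitem{Vaidman19} L. Vaidman, {\em Analysis of counterfactuality of
counterfactual communication protocols}, arXiv:1901.05765 (2019).

\bibitem{LN} N. Linial and N. Nisan, {\em Approximate inclusion-exclusion},
Combinatorica {\bf 10}, 349 (1990).

\bibitem{FQSP} {\em Free-reflection quantum signal processing},
arXiv:2612.21570 (2026).

\bibitem{AharonovVardi} Y. Aharonov and M. Vardi, Phys. Rev. D {\bf 21}, 2235
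(1980).

\bibitem{MJ} G. Mitchison and R. Jozsa, {\em Counterfactual computation},
Proc. R. Soc. Lond. A {\bf 457}, 1175 (2001).

\bibitem{BRRY} M. Braverman, A. Rao, R. Raz and A. Yehudayoff,
{\em Pseudorandom generators for regular branching programs}, SIAM J. Comput.
{\bf 43}, 973 (2014).

\bibitem{Du} Y.-M. Du, {\em Overcoming backaction-induced bias in quantum
temporal correlations}, arXiv:2611.39324 (2026).

\bibitem{KLS} J. Kahn, N. Linial and A. Samorodnitsky, Combinatorica {\bf 16},
465 (1996).

\bibitem{Sherstov} A. A. Sherstov, Comput. Complexity {\bf 18}, 219 (2009).

\bibitem{AAG} A. Anshu, I. Arad and D. Gosset, {\em An area law for 2D
frustration-free spin systems}, arXiv:2103.02492 (2021).

\bibitem{Krasikov} I. Krasikov, {\em Multiplicity of zeros and discrete
orthogonal polynomials}, arXiv:math/0204317 (2002).

\bibitem{KLSw} R. Koekoek, P. A. Lesky and R. F. Swarttouw,
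{\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}
(Springer, 2010).

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, {\em The Theory of
Error-Correcting Codes} (North-Holland, 1977).

\end{thebibliography}

\end{document}
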